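\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\def\R{{\mathbb R}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cW{{\mathcal W}}
\def\tr{{\rm Tr}}
\def\ran{{\rm Ran}\,}
\def\e{\epsilon}
\def\bra{\langle}
\def\ket{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\parskip=6pt

\title[A short derivation of the quintic NLS]
{A short derivation of the quintic NLS from a Boson gas with
three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of T. Chen and Pavlovi\'c that the
defocusing quintic NLS in dimensions $d=1,2$ describes the mean field
dynamics of bosons with three-body interactions. As in their theorem, the
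initial states are only required to be asymptotically factorized and to have
bounded energy per particle. The proof is one differential inequality for
the logarithm of the fraction of particles outside the condensate. It uses
no hierarchy, no compactness argument and no de Finetti theorem. It also
covers all nonnegative, bounded, integrable potentials, and a larger range
of scalings.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the derivation of the quintic nonlinear
Schr\"odinger equation (NLS) from the dynamics of $N$ bosons in $\R^d$,
$d=1,2$, with repulsive three-body interactions. This was first achieved by
T. Chen and Pavlovi\'c, \cite{chpa}, through an analysis of the BBGKY and
Gross-Pitaevskii (GP) hierarchies. We obtain their theorem from a direct
estimate on the $N$-body wave function.

The Hamiltonian acts on $\cH_N=L^2_{sym}(\R^{dN})$, and is given by
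\begin{equation}\label{eq-Ham}
  H_N \,=\, \cK+\cW \,,\qquad
  \cK \,=\, \sum_{j=1}^N(-\Delta_{x_j}) \,,\qquad
  \cW \,=\, \frac1{N^2}\sum_{1\leq i<j<k\leq N}V_{ijk} \,,
\end{equation}
where $V_{ijk}=N^{2d\beta}V(N^\beta(x_i-x_j),N^\beta(x_i-x_k))$. Our
hypotheses on the potential are
\begin{equation}\label{eq-V}
  V\geq0 \,,\qquad V(y,z)=V(z,y) \,,\qquad
  V\in L^1(\R^{2d})\cap L^\infty(\R^{2d}) \,,
\end{equation}
and we put $b_0=\int V$. The operator $H_N$ is defined by its quadratic form
on $\cH_N$. This form, the properties \eqref{eq-V} and the number $b_0$ are
unchanged if $V(y,z)$ is replaced by
$\frac13[V(y,z)+V(-y,z-y)+V(-z,y-z)]$. We may therefore assume that
$V_{ijk}$ is symmetric in $x_i,x_j,x_k$.

For a normalized $\Psi_N\in\cH_N$, let $\Psi_{N,t}=e^{-itH_N}\Psi_N$, and
let
\[
  \gamma_{N,t}^{(k)} \,=\, \tr_{k+1,\dots,N}\,|\Psi_{N,t}\ket\bra\Psi_{N,t}|
\]
be its $k$-particle marginal. The limiting equation is
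\begin{equation}\label{eq-NLS}
  i\partial_t\phi_t+\Delta\phi_t-\tfrac12 b_0|\phi_t|^4\phi_t \,=\, 0 \,,
  \qquad \phi_0=\phi \,.
\end{equation}
Apart from textbook facts, the only result we quote is the classical
well-posedness of \eqref{eq-NLS}, see \cite{give,ka} and
\cite[Sections 4.4 and 6.1]{ca}. For $d\leq2$ and $\phi\in H^1(\R^d)$, there
is a unique solution in $C(\R;H^1)$. It conserves the $L^2$ norm, is bounded
in $H^1$, and satisfies
\begin{equation}\label{eq-Strichartz}
  \int_{-T}^T\|\phi_t\|_{L^\infty}^4\,dt \,<\, \infty
  \qquad\text{for all } T>0 \,.
\end{equation}
For $d=1$, \eqref{eq-Strichartz} follows from $H^1\subset L^\infty$. For
$d=2$, it follows from the Strichartz bound
$\phi_t\in L^4_{loc}(\R;W^{1,4})$ and $W^{1,4}\subset L^\infty$.

\begin{theorem}\label{thm-main}
Let $d\in\{1,2\}$, let $V$ satisfy \eqref{eq-V}, and let
$0<\beta\leq\frac1{4d}$. Suppose that the normalized states
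$\Psi_N\in\cH_N$ obey
\[
  E \,:=\, \sup_N\frac1N\bra\Psi_N,H_N\Psi_N\ket \,<\, \infty \,,\qquad
  \lim_{N\to\infty}\tr\big|\,\gamma_{N,0}^{(1)}-|\phi\ket\bra\phi|\,\big|
  \,=\, 0
\]
for some $\phi\in L^2(\R^d)$. Then $\phi\in H^1(\R^d)$, and for every
$k\geq1$ and $T>0$,
\begin{equation}\label{eq-main}
  \lim_{N\to\infty}\;\sup_{|t|\leq T}\;
  \tr\Big|\,\gamma_{N,t}^{(k)}-|\phi_t\ket\bra\phi_t|^{\otimes k}\,\Big|
  \,=\, 0 \,,
\end{equation}
where $\phi_t$ is the solution of \eqref{eq-NLS}.
\end{theorem}

This contains \cite[Theorem 1.1]{chpa}. There, $\beta<\frac1{4(d+1)}$, and
$V\in W^{2,r}(\R^{2d})$ with $r>1$ for $d=1$ and $r\geq4$ for $d=2$. Such a
$V$ is bounded by Sobolev's inequality, and it must be integrable for $b_0$
to be defined.

One normalization in \cite{chpa} has to be corrected: the coupling constant
is printed there as $b_0$. In \eqref{eq-Ham}, each particle interacts with
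$\binom{N-1}2\approx\frac12N^2$ pairs, whereas the BBGKY hierarchy in
\cite{chpa} counts ordered pairs. The constant belonging to \eqref{eq-Ham}
is thus $\frac12b_0$, as in \cite{nasa}. The constant $b_0$ is obtained upon
doubling $\cW$.

Let us place the proof among earlier ones. The argument in \cite{chpa}
follows Erd\H{o}s-Schlein-Yau, \cite{esy}, Klainerman-Machedon, \cite{klma},
and Kirkpatrick-Schlein-Staffilani, \cite{kiscst}. It consists of energy
estimates of all orders, compactness of the marginals, convergence to the GP
hierarchy, and uniqueness for that hierarchy by means of space-time
estimates and a combinatorial board game. It was extended to other powers by
Xie, \cite{xi}, and the energy-critical problem on the three-dimensional
torus was solved by X. Chen and Holmer, \cite{chho}. The uniqueness step has
since been simplified with the quantum de Finetti theorem,
\cite{chhapase,hotaxi}, and reduced to uniqueness for the NLS via Liouville
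equations, \cite{amliro}; see also \cite{chhosh}. These improvements leave
the other three steps in place.

A second line of work avoids hierarchies, and estimates the number of
particles outside the condensate. Our proof belongs to this line, and builds
on the counting method of Pickl, \cite{pi1,pi2}, and Knowles-Pickl,
\cite{knpi}. For potentials converging to a delta function, the results of
this type known to us require more of the initial data than
Theorem \ref{thm-main} allows. For three-body interactions in $\R^3$, Nam
and Salzmann, \cite{nasa}, assume that $\phi\in H^4$ and that the
excitations have bounded total kinetic energy. Triay and Visconti,
\cite{trvi}, who reach the Gross-Pitaevskii scaling, assume that
$\phi\in H^6$ and that the energy per particle converges to the energy of
$\phi$. Convergence of the energy is also used for pair interactions in
$d=1,2$, \cite{jelepi,ro}. In Theorem \ref{thm-main}, the excitations may
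carry an energy of order $N$, and the initial convergence may be arbitrarily
slow.

Our argument is modeled on the $L^2$ estimate for the difference $u$ of two
solutions $\phi_t$ and $\phi_t+u$ of \eqref{eq-NLS}. By the
Gagliardo-Nirenberg inequality,
\[
  \frac d{dt}\|u\|_{L^2}^2
  \,\leq\, C\int\big(|\phi_t|^4|u|^2+|\phi_t||u|^5\big)
  \,\leq\, C\,(1+\|\phi_t\|_{L^\infty}^4)\,(1+\|u\|_{H^1}^3)\,
  \|u\|_{L^2}^2 \,.
\]
The role of $\|u\|_{L^2}^2$ is played by the operator $n$ that measures the
fraction of particles orthogonal to $\phi_t$. There are two main
ingredients.
\begin{enumerate}
\item We bound the time derivative of $n$ by
$C(1+\|\phi_t\|_{L^\infty}^4)\,nZ$ and a small error, where $Z$ is a product
of three kinetic energies. The factor $n$ is gained by using a Sobolev
inequality at the length scale $\sqrt n$, separately on each eigenspace of
$n$.
\item We differentiate the expectation of $\log(1+n/\e)$, instead of that of
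$n$. This cancels the factor $n$, so only the expectation of $Z$ is needed.
Gr\"onwall's lemma is not used, and the constants grow only polynomially in
the energy cutoff. The cutoff can then be removed by the triangle
inequality.
\end{enumerate}
The logarithm is borrowed from the stability theory of Crippa and De Lellis
for flows of Sobolev vector fields, \cite{crde}. Weighted counting
functionals, and the symmetrization used for the term $(II)$ in
Section \ref{sect-comm}, are due to Pickl, \cite{pi1,pi2}. The energy cutoff
comes from \cite{esy}, and the proof of Proposition \ref{prop-energy} is in
the spirit of the moment bounds on spectral subspaces in \cite{bobrcesc}. We
have not seen (1) and (2) used for this problem before.

\subsection*{Organization of the paper}
Section \ref{sect-energy} contains the one energy estimate that we need.
Ingredient (1) is proved in Sections \ref{sect-exc} and \ref{sect-comm},
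with the help of a Sobolev inequality from the appendix. In
Section \ref{sect-proof}, we carry out (2) and prove Theorem \ref{thm-main}.

\section{A priori energy bounds}\label{sect-energy}

Throughout, $N\geq5$, and $C$ denotes constants depending only on $d$, $V$
and $\sup_t\|\phi_t\|_{H^1}$. A subscript $j$ on a one-particle operator
means that it acts on $x_j$. We set
\[
  M \,:=\, N^{2d\beta} \,\leq\, \sqrt N \,,\qquad
  a \,:=\, \min(-\Delta,M) \,,
\]
so that $0\leq V_{ijk}\leq CM$. For $L\geq1$, let $\Pi_L$ be the spectral
projection of $H_N$ onto $[0,LN]$.

\begin{proposition}\label{prop-energy}
If $\Theta\in\ran\Pi_L$ and $\|\Theta\|\leq1$, then
\[
  \bra\Theta,(1+a_1)(1+a_2)(1+a_3)\Theta\ket \,\leq\, CL^3 \,.
\]
\end{proposition}

\begin{proof}
The bounded operator $A=\frac1N\sum_ja_j$ commutes with $\cK$, and
$0\leq A\leq H_N/N$ because $V\geq0$. Each $a_j$ commutes with all but
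$\binom{N-1}2$ of the terms of $\cW$. Hence
$\|[H_N,A]\|\leq CM^2\leq CN$.

Let $\sigma^3$ be the supremum of $\bra\Theta,A^3\Theta\ket$ over the unit
ball of $\ran\Pi_L$. By H\"older's inequality,
$\|A\Theta\|\leq\sigma\|\Theta\|$ on $\ran\Pi_L$. For $\Theta$ in the unit
ball, $H_N\Theta$ lies in $\ran\Pi_L$ and has norm at most $LN$. Therefore,
\begin{align*}
  \bra\Theta,A^3\Theta\ket
  &\,\leq\, \frac1N\bra A\Theta,H_NA\Theta\ket \\
  &\,\leq\, \frac1N\|A\Theta\|\,\big(\|AH_N\Theta\|+\|[H_N,A]\|\big)
  \,\leq\, \sigma(L\sigma+C) \,.
\end{align*}
Taking the supremum gives $\sigma^3\leq\sigma(L\sigma+C)$, so that
$\sigma\leq CL$ and $\bra\Theta,(1+A)^3\Theta\ket\leq CL^3$. Now expand
$(1+A)^3=N^{-3}\sum_{i,j,k}(1+a_i)(1+a_j)(1+a_k)$. All terms are
nonnegative, and the $N(N-1)(N-2)$ terms with distinct indices have the same
expectation in $\Theta$.
\end{proof}

\section{Bounds on the interaction of excited particles}\label{sect-exc}

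In this section and the next, we fix a time at which $\phi_t\in L^\infty$,
and mostly omit it from the notation. Recall that $\|\phi_t\|_{L^2}=1$.
Define
\begin{gather*}
  p \,=\, |\phi_t\ket\bra\phi_t| \,,\qquad q \,=\, 1-p \,,\qquad
  h \,=\, 1+qaq \,,\qquad w \,=\, 1+\|\phi_t\|_{L^\infty}^4 \,,\\
  n \,=\, \frac1N\sum_{j=1}^Nq_j \,,\qquad Z \,=\, h_1h_2h_3 \,,\qquad
  \cE(\Phi) \,=\, \bra\Phi,nZ\Phi\ket \,.
\end{gather*}
The operators $q_i$ and $h_j$ all commute with each other, and $h\geq1$.
Thus, for $\Phi\in\cH_N$,
\begin{equation}\label{eq-q}
  \|q_j\Phi\|^2 \,=\, \bra\Phi,n\Phi\ket \,\leq\, \cE(\Phi) \,.
\end{equation}
Moreover, $qaq\leq2a+2pap\leq2a+2\|\nabla\phi_t\|_{L^2}^2$, which gives
\begin{equation}\label{eq-Z}
  Z \,\leq\, C(1+a_1)(1+a_2)(1+a_3) \,.
\end{equation}
The mean field potential
\[
  U(x) \,=\, \int V(y,z)\,|\phi_t(x-N^{-\beta}y)|^2\,
  |\phi_t(x-N^{-\beta}z)|^2\,dy\,dz
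\]
satisfies
\begin{equation}\label{eq-U}
  p_2p_3V_{123}\,p_2p_3 \,=\, U(x_1)\,p_2p_3 \,,\qquad
  0\leq U\leq b_0w \,.
\end{equation}

\begin{proposition}\label{prop-exc}
Expand $(p_1+q_1)(p_2+q_2)(p_3+q_3)$, and let $\pi$ be any of the seven
terms other than $p_1p_2p_3$. Then, for all $\Phi\in\cH_N$,
\[
  \|V_{123}^{1/2}\pi\Phi\|^2 \,\leq\, Cw\,\cE(\Phi) \,.
\]
\end{proposition}

\begin{proof}
By symmetry, we may assume that $\pi$ has the factor $q_j$ for $j\leq m$,
and $p_j$ for $m<j\leq3$. The case $m=1$ follows from \eqref{eq-q} and
\eqref{eq-U}. Let $m\in\{2,3\}$.

\noindent{\bf Step 1.} We claim that for every $\lambda\geq1$,
\begin{equation}\label{eq-step1}
  \|V_{123}^{1/2}\pi\Phi\|^2 \,\leq\, \frac{Cw}\lambda\,
  \Big\bra\Phi,\prod_{j\leq m}(\lambda q_j+h_j)\,\Phi\Big\ket \,.
\end{equation}
Freeze $x_4,\dots,x_N$. Then $\pi\Phi=F(x_1,x_2,x_3)$ if $m=3$, and
$\pi\Phi=F(x_1,x_2)\phi_t(x_3)$ if $m=2$. Write $F=F_<+F_>$, where $F_<$ is
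the part of $F$ with frequencies $|k_j|^2\leq M$ for all $j\leq m$. Each of
the two parts $F_\sharp$ contributes at most
\begin{equation}\label{eq-parts}
  \frac{Cw}\lambda\,
  \Big\bra F_\sharp,\prod_{j\leq m}(\lambda+a_j)\,F_\sharp\Big\ket
\end{equation}
to $\int V_{123}|\pi\Phi|^2\,dx_1dx_2dx_3$. For $F_<$, we bound
$|\phi_t(x_3)|^2$ by $w$ if $m=2$, and apply Lemma \ref{lm-Sob} to the
$x_1$-integral with $x_1-x_2$ and $x_1-x_3$ fixed. The remaining integral of
the potential equals $b_0$, and $-\Delta_{x_j}F_<=a_jF_<$. For $F_>$, we use
$V_{123}\leq CM$, together with $\prod_{j\leq m}(\lambda+a_j)\geq\lambda M$
on the Fourier support of $F_>$.

The two parts have disjoint Fourier supports, so the two expressions
\eqref{eq-parts} add up to the same expression for $F$. We integrate over
$x_4,\dots,x_N$, and use $q(\lambda+a)q\leq\lambda q+h$ and $p_3\leq1$. This
proves \eqref{eq-step1}.

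\noindent{\bf Step 2.} Both $\pi V_{123}\pi$ and $nZ$ commute with $n$, and
the spectral projections of $n$ preserve $\cH_N$. It thus suffices to treat
an eigenvector $\Phi\in\cH_N$ of $n$. If $n\Phi=0$, then $\pi\Phi=0$.
Otherwise, we choose $\lambda\geq1$ such that $\lambda n\Phi=\Phi$.

Let $S\geq0$ commute with all $q_i$, and act on at most two variables, both
different from $x_j$. By the symmetry of $\Phi$, the nonnegative number
$\bra\Phi,q_iS\Phi\ket$ equals $\bra\Phi,q_jS\Phi\ket$ for at least $N-2$
indices $i$. Hence,
\[
  \bra\Phi,\lambda q_jS\Phi\ket \,\leq\,
  \frac N{N-2}\bra\Phi,\lambda nS\Phi\ket \,\leq\, 2\bra\Phi,S\Phi\ket \,.
\]
We may therefore replace the factors $\lambda q_j+h_j$ in \eqref{eq-step1},
one at a time, by $2+h_j\leq3h_j$. The result is at most
$Cw\lambda^{-1}\bra\Phi,Z\Phi\ket=Cw\,\cE(\Phi)$.
\end{proof}

\section{Bounds on the creation of excitations}\label{sect-comm}

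The evolution of $n$ will be governed by the difference between the two
interactions,
\[
  X \,=\, \cW-\tfrac12b_0\sum_{j=1}^N|\phi_t(x_j)|^4 \,.
\]
With $c_N=N^{-2}\binom{N-1}2\leq\frac12$, we define the error term
\begin{equation}\label{eq-eta}
  \eta_N(t) \,=\,
  \big\|\big(c_NU-\tfrac12b_0|\phi_t|^4\big)\phi_t\big\|_{L^2}+N^{-1/2} \,.
\end{equation}

\begin{proposition}\label{prop-comm}
For all $\Phi\in\cH_N$,
\[
  \big|\bra\Phi,[X,n]\Phi\ket\big| \,\leq\,
  Cw\,\cE(\Phi)+C\eta_N(t)\|\Phi\|^2 \,.
\]
\end{proposition}

\begin{proof}
By symmetry, $\bra\Phi,[X,n]\Phi\ket=\bra\Phi,[Y,q_1]\Phi\ket$, where
$Y=c_NV_{123}-\frac12b_0|\phi_t(x_1)|^4$. Since
$[Y,q_1]=p_1Yq_1-q_1Yp_1$, we have
\[
  \big|\bra\Phi,[X,n]\Phi\ket\big| \,\leq\,
  \big|\bra q_1\Phi,(V_{123}-U(x_1))\chi\ket\big|+2\eta_N(t)\|\Phi\|^2 \,,
  \qquad \chi:=p_1\Phi \,.
\]
Put $Q=1-p_2p_3$ and $B_{jk}=(1-p_jp_k)V_{1jk}\,p_jp_k$. By \eqref{eq-U},
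\[
  V_{123}-U(x_1) \,=\, (V_{123}-U(x_1))\,Q+B_{23} \,.
\]
Accordingly, we have to bound
\[
  (I) \,=\, \bra q_1\Phi,(V_{123}-U(x_1))Q\chi\ket \,,\qquad
  (II) \,=\, \bra q_1\Phi,B_{23}\chi\ket \,.
\]
Both $q_1$ and $Qp_1$ are sums of the projections in
Proposition \ref{prop-exc}, so that
\begin{equation}\label{eq-VQ}
  \|V_{123}^{1/2}q_1\Phi\|^2+\|V_{123}^{1/2}Q\chi\|^2 \,\leq\,
  Cw\,\cE(\Phi) \,.
\end{equation}
Also, $\|q_1\Phi\|^2+\|Q\chi\|^2\leq3\cE(\Phi)$ by \eqref{eq-q}. The
Cauchy-Schwarz inequality and $0\leq U\leq b_0w$ now give
$|(I)|\leq Cw\,\cE(\Phi)$.

In $(II)$, the vectors $q_1\Phi$ and $\chi$ are symmetric in
$x_2,\dots,x_N$. We may thus replace $B_{23}$ by its average $\overline B$
over the $r=\lfloor\frac{N-1}2\rfloor$ disjoint pairs $(2,3),(4,5),\dots$.
Expanding the square,
\[
  \|\overline B\chi\|^2 \,\leq\, \frac1r\|B_{23}\|^2\|\Phi\|^2
  +\big|\bra B_{23}\chi,B_{45}\chi\ket\big| \,.
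\]
By \eqref{eq-U}, $\|V_{123}^{1/2}p_2p_3\|^2\leq b_0w$, and hence
$\|B_{23}\|^2\leq CMw$. The operators $B_{23}^*$ and $B_{45}$ commute,
because for each fixed $x_1$ they act on different variables. Consequently,
\begin{align*}
  \big|\bra B_{23}\chi,B_{45}\chi\ket\big|
  &\,=\, \big|\bra B_{45}^*\chi,B_{23}^*\chi\ket\big|
  \,\leq\, \|p_2p_3V_{123}Q\chi\|^2 \\
  &\,\leq\, b_0w\,\|V_{123}^{1/2}Q\chi\|^2
  \,\leq\, Cw^2\cE(\Phi) \,,
\end{align*}
by \eqref{eq-VQ}. Since $M/r\leq CN^{-1/2}$, we arrive at
\begin{align*}
  |(II)| &\,\leq\, C\,\cE(\Phi)^{1/2}
  \big(wN^{-1/2}\|\Phi\|^2+w^2\cE(\Phi)\big)^{1/2} \\
  &\,\leq\, Cw\,\cE(\Phi)+CN^{-1/2}\|\Phi\|^2 \,. \qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sect-proof}

The convergence of $\gamma_{N,0}^{(1)}$ implies that $\|\phi\|_{L^2}=1$.
Together with $V\geq0$, it also gives, for every $R>0$,
\[
  \bra\phi,\min(-\Delta,R)\phi\ket
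  \,=\, \lim_{N\to\infty}\tr\big(\min(-\Delta,R)\,\gamma_{N,0}^{(1)}\big)
  \,\leq\, E \,.
\]
Thus $\phi\in H^1$, and $\phi_t$ is well defined. We fix $T>0$, restore the
time dependence in the notation, and set
\[
  \alpha_N(t) \,=\, \bra\Psi_{N,t},n_t\Psi_{N,t}\ket
  \,=\, 1-\bra\phi_t,\gamma_{N,t}^{(1)}\phi_t\ket \,,\qquad
  \e \,=\, \alpha_N(0)+\int_{-T}^T\eta_N(t)\,dt \,>\,0 \,.
\]

\noindent{\bf Step 1: $\e\to0$ as $N\to\infty$.}
By hypothesis, $\alpha_N(0)\to0$. By Minkowski's inequality,
$\|(U-b_0|\phi_t|^4)\phi_t\|_{L^2}$ is at most
\[
  \int V(y,z)\,\Big\|\Big(|\phi_t(\cdot-N^{-\beta}y)|^2
  |\phi_t(\cdot-N^{-\beta}z)|^2-|\phi_t|^4\Big)\phi_t\Big\|_{L^2}\,dy\,dz \,.
\]
The norm in the integrand is bounded by $2\|\phi_t\|_{L^{10}}^5\leq C$. It
tends to zero because translations are continuous in $L^{10}$. Since
$c_N\to\frac12$, dominated convergence in $(t,y,z)$ yields
$\int_{-T}^T\eta_N\,dt\to0$.

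\noindent{\bf Step 2: The logarithmic estimate.}
Let $f(x)=\log(1+x/\e)$ and $\Theta_t=\Pi_L\Psi_{N,t}$. We first show that
$\bra\Theta_t,f(n_t)\Theta_t\ket$ is $C^1$ in $t$, and that
\begin{equation}\label{eq-der}
  \frac d{dt}\bra\Theta_t,f(n_t)\Theta_t\ket
  \,=\, i\bra\Theta_t,[X_t,f(n_t)]\Theta_t\ket
\end{equation}
whenever $\phi_t\in L^\infty$, hence for almost every $t$. The vectors
$e^{it\cK}\Theta_t$ and $e^{-it\Delta}\phi_t$ are $C^1$ with values in
$L^2$, since $\cW$ is bounded and $H^1\subset L^{10}$. Their derivatives are
$-ie^{it\cK}\cW\Theta_t$ and
$-\frac i2b_0e^{-it\Delta}|\phi_t|^4\phi_t$. It follows that
$e^{it\cK}n_te^{-it\cK}$ is $C^1$ in operator norm, with derivative
$-ie^{it\cK}[\cW-X_t,n_t]e^{-it\cK}$. As the spectrum of $n_t$ lies in
$\{0,\frac1N,\dots,1\}$, the operator $f(n_t)$ is a fixed polynomial in
$n_t$, and \eqref{eq-der} follows from the product rule.

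With $R_s=(s+n_t)^{-1}$, we have $f(n_t)=\int_\e^\infty(s^{-1}-R_s)\,ds$,
and therefore
\[
  [X_t,f(n_t)] \,=\, \int_\e^\infty R_s\,[X_t,n_t]\,R_s\,ds \,,\qquad
  \int_\e^\infty R_s^2\,ds \,=\, (\e+n_t)^{-1} \,.
\]
We apply Proposition \ref{prop-comm} to $\Phi=R_s\Theta_t$, and integrate
over $s$. Since $Z_t$ commutes with $n_t$,
\begin{align*}
  \Big|\frac d{dt}\bra\Theta_t,f(n_t)\Theta_t\ket\Big|
  &\,\leq\, Cw(t)\,\Big\bra\Theta_t,\frac{n_t}{\e+n_t}\,Z_t\,\Theta_t\Big\ket
  +\frac{C\eta_N(t)}\e \\
  &\,\leq\, Cw(t)L^3+\frac{C\eta_N(t)}\e \,,
\end{align*}
where the last step uses \eqref{eq-Z} and Proposition \ref{prop-energy}. By
\eqref{eq-Strichartz} and the choice of $\e$, there is a constant $C_T$,
independent of $N$ and $L\geq1$, such that
\begin{equation}\label{eq-log}
  \bra\Theta_t,f(n_t)\Theta_t\ket \,\leq\,
  \bra\Theta_0,f(n_0)\Theta_0\ket+C_TL^3 \qquad (|t|\leq T) \,.
\end{equation}

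\noindent{\bf Step 3: Removal of the cutoff.}
Let $\Lambda=f(1)=\log(1+1/\e)$, which tends to infinity with $N$. By
concavity,
\[
  \Lambda x \,\leq\, f(x) \,\leq\, \min(\Lambda,x/\e)
  \qquad (0\leq x\leq1) \,.
\]
In particular, $\bra\Psi_N,f(n_0)\Psi_N\ket\leq\alpha_N(0)/\e\leq1$.
Markov's inequality gives $\|\Psi_{N,t}-\Theta_t\|^2\leq E/L$, so that
\[
  \|f(n_t)^{1/2}(\Psi_{N,t}-\Theta_t)\|^2 \,\leq\, \Lambda E/L \,.
\]
Using this at the times $t$ and $0$, we infer from \eqref{eq-log} that
\[
  \Lambda\,\alpha_N(t) \,\leq\, \bra\Psi_{N,t},f(n_t)\Psi_{N,t}\ket
  \,\leq\, 4+6\Lambda E/L+2C_TL^3 \,.
\]
For large $N$ we may take $L=\Lambda^{1/4}$, and obtain
\begin{equation}\label{eq-rate}
  \sup_{|t|\leq T}\alpha_N(t) \,\leq\, (4+6E+2C_T)\,\Lambda^{-1/4}
  \,\longrightarrow\, 0 \,.
\end{equation}

\noindent{\bf Step 4: Convergence of the marginals.}
Let $\Psi'=p_1\cdots p_k\Psi_{N,t}$. Since
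$1-p_1\cdots p_k\leq q_1+\dots+q_k$, we have
$1-\|\Psi'\|^2=\|\Psi_{N,t}-\Psi'\|^2\leq k\alpha_N(t)$. The $k$-particle
marginal of $\Psi'$ is $\|\Psi'\|^2|\phi_t\ket\bra\phi_t|^{\otimes k}$. It
differs from $\gamma_{N,t}^{(k)}$ by at most $2\|\Psi_{N,t}-\Psi'\|$ in
trace norm. Hence,
\[
  \tr\Big|\,\gamma_{N,t}^{(k)}-|\phi_t\ket\bra\phi_t|^{\otimes k}\,\Big|
  \,\leq\, 2\sqrt{k\alpha_N(t)}+k\alpha_N(t) \,,
\]
and \eqref{eq-main} follows from \eqref{eq-rate}. \qed

\appendix

\section{Sobolev type inequality}

The following restriction estimate is standard; similar bounds appear in
\cite{kiscst,chpa}. We include the proof because the dependence on $\lambda$
matters. This dependence is where Section \ref{sect-exc} needs $d\leq2$.

\begin{lemma}\label{lm-Sob}
Let $d\in\{1,2\}$, $m\in\{2,3\}$, $\lambda\geq1$, and
$y_1,\dots,y_m\in\R^d$. If $F\in L^2(\R^{dm})$ has compactly supported
Fourier transform, then
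\[
  \int_{\R^d}|F(x-y_1,\dots,x-y_m)|^2\,dx \,\leq\, \frac C\lambda\,
  \Big\bra F,\prod_{j=1}^m(\lambda-\Delta_{x_j})\,F\Big\ket \,,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The right hand side is translation invariant, so we may take all $y_j=0$. Up
to a constant, the Fourier transform of $x\mapsto F(x,\dots,x)$ is
\[
  \Gamma(\xi) \,=\, \int\widehat F(k_1,\dots,k_m)\,dk_1\cdots dk_{m-1} \,,
  \qquad k_m:=\xi-k_1-\dots-k_{m-1} \,.
\]
Let $G(k)=(\lambda+|k|^2)^{-1}$, and let $G^{*m}$ be its $m$-fold
convolution. By the Cauchy-Schwarz inequality,
\[
  |\Gamma(\xi)|^2 \,\leq\, G^{*m}(\xi)\int|\widehat F(k_1,\dots,k_m)|^2
  \prod_{j=1}^m(\lambda+|k_j|^2)\,dk_1\cdots dk_{m-1} \,.
\]
By Young's inequality and scaling,
\[
  \|G^{*m}\|_{L^\infty} \,\leq\, \|G\|_{L^{m/(m-1)}}^m
  \,=\, C\lambda^{\frac d2(m-1)-m} \,\leq\, C\lambda^{-1} \,.
\]
Integration over $\xi$ and Plancherel's theorem complete the proof.
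\end{proof}

\end{document}
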